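\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Dur}{\DJ ur\dj evi\'c}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\Char}{\mathrm{Char}}
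\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cotor}{\mathrm{Cotor}}

\title{{\bf On the Chern--Weil theory of quantum principal bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the characteristic classes of quantum principal bundles with a complete calculus. For any structure Hopf algebra they form the cohomology ring of an explicit complex. In the cosemisimple case each class is a universal polynomial in an arbitrary connection and its differential. For the Drinfel'd--Jimbo deformation of any connected semisimple group $G$, with $q$ not a root of unity, we prove the Chern--Weil theorem: the classes defined naturally for all calculi of finite type form exactly the classical ring $\C[\ft]^W\cong\HH^\bullet(BG;\C)$, and they obey the splitting principle.
\end{abstract}

\tableofcontents

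\section{Introduction}

The Chern--Weil theorem turns the differential geometry of a principal bundle into topology. An invariant polynomial, evaluated on the curvature of any connection, gives a closed form on the base whose class depends only on the bundle. For a compact connected structure group every real characteristic class arises in this way. Monopole charges, instanton numbers and Chern--Simons actions all come from this construction.

In noncommutative geometry a principal bundle is a faithfully flat Hopf--Galois extension $B=A^{\mathrm{co}H}\subseteq A$. Differential structures on such extensions were introduced by Brzezi\'nski--Majid \cite{BM} and by \Dur{} \cite{DurII}. The latter theory, in which the coaction extends to forms of all degrees, was rebuilt for general Hopf algebras by Del Donno, Latini and Weber \cite{DLW}. Its complete calculi provide connections and a complex of base forms, so the Chern--Weil problem can be posed: which cohomology classes of the base are naturally attached to a quantum principal bundle? The classical argument does not apply. The components of the curvature do not commute, the covariant derivative need not satisfy the Leibniz rule, and bicovariant calculi on $\mathcal{O}_q(G)$ are neither unique nor, in general, of classical dimension.

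The closest earlier work is due to \Dur{}. In \cite{DurII} he evaluates braided invariant polynomials on the curvature of regular multiplicative connections, which a bundle need not admit. For general bundles he constructs in \cite{DurCC} a homomorphism from the basic cohomology of a free Weil algebra, and in \cite{DurCS} he discusses its relation to quantum classifying spaces. To our knowledge it was not known whether this accounts for all characteristic classes, nor whether the classical classes of a semisimple group survive its $q$-deformation. Noncommutative bundles with a classical structure group are covered by Alekseev--Meinrenken \cite{AM}, and a Weil algebra for Hopf algebra operations appears in \cite{DVL}. The Chern--Galois character \cite{BH} and the Chern--Weil map of \cite{HM} involve no calculus and take values in cyclic homology.

We answer the question in two steps. First, for any Hopf algebra with a complete calculus, we identify the ring of all characteristic classes with the cohomology of a classifying complex (Theorem \ref{thm:char}). If $H$ is cosemisimple, this ring is also the basic cohomology of the Weil algebra of \Dur{}, so every class can be computed from every connection (Theorem \ref{thm:weil}). Second, we compute it for the Drinfel'd--Jimbo quantum groups. Call a calculus on $\mathcal{O}_q(G)$ of finite type if its tangent space is a finite-dimensional subspace of $U_q(\mathfrak{g})$. Our main result, Theorem \ref{thm:main}, states that the classes defined naturally for all such calculi form the ring
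$$
\Char_{\mathrm{fin}}(\mathcal{O}_q(G))\cong\C[\ft]^W\cong\HH^\bullet(BG;\C).
$$
This holds in all Lie types and for all $q$ which are not roots of unity, with no condition on the base algebra or on the connection. Thus every classical characteristic class has exactly one quantum counterpart obeying the splitting principle, and there are no further classes. Both qualifications in the statement are needed. The universal calculus has no classes of positive degree, while an individual calculus may have extra ones.

The classifying complex is modelled on that of Bott and Shulman \cite{Bott,BSS}, and the computation follows the plan of Borel \cite{Bor}, which compares the group, its maximal torus and its flag manifold. What makes this plan work here is to treat all calculi of finite type at once. Their invariant forms approximate the bar complex of the locally finite part of $U_q(\mathfrak{g})$, whose cohomology can be controlled by the Bernstein--Gelfand--Gelfand resolution.

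Section \ref{sec:calculi} recalls complete calculi and shows that total space forms are injective comodules. Section \ref{sec:char} classifies characteristic classes for a general Hopf algebra. Section \ref{sec:DJ} contains the main theorem and Section \ref{sec:ex} treats individual calculi. The homological computation behind the main theorem is given in Appendix \ref{app}.

\subsection*{Conventions and notation}

We work over a field $\Bbbk$ of characteristic zero, with $\Bbbk=\C$ from Section \ref{sec:DJ} on. Algebras are unital and non-zero. Hopf algebras have bijective antipode $S$, and we write $\Delta(h)=h_1\otimes h_2$ for coproducts and $m_0\otimes m_1$ for right coactions. The cotensor product over $H$ is $\square_H$. Gradings are by $\mathbb{N}_0$, tensor products follow the Koszul sign rule, and wedge signs are omitted. Cohomology is denoted by $\HH^\bullet$. A differential graded algebra is called acyclic if its cohomology is $\Bbbk1$. A differential calculus on $A$ is a differential graded algebra with degree zero part $A$ which is generated by $A$ and $\dd A$.

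\subsection*{Abbreviations}

\begin{center}
\begin{tabular}{l|l|l}
Abbreviation & Description & Notation\\
\hline
DC & Differential calculus & $\Omega_A$, $\Omega_H$\\
DG, DGA & Differential graded, differential graded algebra & \\
FODC & First order differential calculus & $\Omega^1_H$\\
QPB & Quantum principal bundle & $B=A^{\mathrm{co}H}\subseteq A$
\end{tabular}
\end{center}

\section{Complete calculi}\label{sec:calculi}

Section \ref{sec:structure} collects standard facts on calculi over Hopf algebras, for which we refer to \cite[Sections 2 and 3]{DLW}, \cite[Chapter 14]{KS} and \cite{Wor}. Section \ref{sec:bundles} fixes the category of bundles and proves the freeness property on which the rest of the paper depends.

\subsection{Calculi on the structure Hopf algebra}\label{sec:structure}

A DC $\Omega_H$ on a Hopf algebra $H$ is \textbf{complete} if the coproduct extends to a DGA morphism $\Delta\colon\Omega_H\to\Omega_H\otimes\Omega_H$. It is then a DG Hopf algebra with bijective antipode. The left $H$-coinvariant forms are a DG subalgebra $\Lambda$, and multiplication $H\otimes\Lambda\to\Omega_H$ is bijective. The algebra $\Lambda$ is generated by $\Lambda^1=\varpi(H)$, where $\varpi(h)=S(h_1)\dd h_2$. One has $\Delta(\Lambda)\subseteq\Lambda\otimes\Omega_H$ and
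\begin{equation}\label{eq:MC}
\Delta(\vartheta)=1\otimes\vartheta+\vartheta_0\otimes\vartheta_1\quad(\vartheta\in\Lambda^1),\qquad\qquad
\dd\varpi(h)=-\varpi(h_1)\varpi(h_2),
\end{equation}
where $\vartheta_0\otimes\vartheta_1\in\Lambda^1\otimes H$ is the adjoint coaction.

If $\Lambda^1$ is finite-dimensional, $\varpi$ identifies its dual with a subspace $\cT\subseteq\ker\varepsilon$ of the Hopf dual $H^\circ$, the \textbf{tangent space}. A finite-dimensional $\cT\subseteq\ker\varepsilon$ is the tangent space of a bicovariant FODC if and only if $\cT\oplus\Bbbk1$ is a right coideal which is stable under the adjoint action $x\mapsto S(u_1)xu_2$. Here $u$ runs through any Hopf subalgebra of $H^\circ$ which separates the points of $H$.

The maximal prolongation of such an FODC is complete. Its algebra $\Lambda$ is the tensor algebra of $\Lambda^1$ modulo the elements $\varpi(h_1)\otimes\varpi(h_2)$ with $\varpi(h)=0$. Dually, if $m_i$ multiplies the tensor factors $i$ and $i+1$ in $H^\circ$,
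\begin{equation}\label{eq:bar}
(\Lambda^k)^*=\{z\in\cT^{\otimes k}~|~m_i(z)\in\cT^{\otimes(k-1)}\text{ for }1\leq i<k\},\qquad
\dd^*=\sum_{i=1}^{k-1}(-1)^im_i.
\end{equation}
A Hopf algebra map $\phi\colon H\to H'$ with $\phi^*(\cT')\subseteq\cT$ extends uniquely to a DG Hopf algebra map from the maximal prolongation for $\cT$ to any complete DC with tangent space $\cT'$.

\subsection{Differential bundles}\label{sec:bundles}

A right $H$-comodule algebra $A$ is a \textbf{quantum principal bundle} if $B=A^{\mathrm{co}H}\subseteq A$ is a faithfully flat Hopf--Galois extension. By \cite[Theorem I]{Schn} and \cite{Doi} this holds if and only if the map $A\otimes A\to A\otimes H$, $a\otimes a'\mapsto aa'_0\otimes a'_1$, is surjective and there is a unital colinear map $H\to A$. In particular, the target of a comodule algebra map out of a QPB is again a QPB.

For a graded right $\Omega_H$-comodule $M$ with coaction $\rho$ we write $M_\bas=\{m~|~\rho(m)=m\otimes1\}$, and we denote by $\rho_j$ the component of $\rho$ in $M\otimes\Omega^j_H$. We call $M$ \textbf{injective} if it is a direct summand of a cofree graded comodule $V\otimes\Omega_H$. Differentials play no role in this condition.

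\begin{definition}\label{def:bundle}
Let $\Omega_H$ be a complete DC on $H$.
\begin{enumerate}
\item[i.)] A \textbf{differential bundle} over $\Omega_H$ is a QPB $B\subseteq A$ with a DC $\Omega_A$ such that the coaction extends to a DGA morphism $\rho\colon\Omega_A\to\Omega_A\otimes\Omega_H$. Its \textbf{base forms} are $\Omega_B:=(\Omega_A)_\bas$. It is \textbf{base-generated} if $\Omega_B$ is a DC on $B$.
\item[ii.)] A \textbf{morphism} over a DG Hopf algebra map $\pi\colon\Omega_H\to\Omega_{H'}$ is a DGA morphism $f\colon\Omega_A\to\Omega_{A'}$ with $\rho'\circ f=(f\otimes\pi)\circ\rho$. If $\pi$ is not mentioned, it is the identity.
\item[iii.)] A \textbf{connection $1$-form} is a linear map $s\colon\Lambda^1\to\Omega_A^1$ with $\rho(s(\vartheta))=1\otimes\vartheta+s(\vartheta_0)\otimes\vartheta_1$.
\end{enumerate}
\end{definition}

Thus $\Omega_A$ is a complete calculus in the sense of \cite{DLW}, except that $\Omega_H$ need not be a maximal prolongation. The next statement is a version of the horizontal-vertical decomposition of \cite{DurII}, proved in the manner of Milnor--Moore \cite{MM}.

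\begin{proposition}\label{prop:inj}
Let $R$ be a graded $\Omega_H$-comodule algebra such that
\begin{enumerate}
\item[a.)] there is a unital $H$-colinear map $H\to R^0$,
\item[b.)] for every $\vartheta\in\Lambda^1$ there is $\omega\in R^1$ with $\rho_1(\omega)=1\otimes\vartheta$.
\end{enumerate}
Then $R$ is injective. Both conditions hold for every differential bundle, and a.) is automatic if $H$ is cosemisimple.
\end{proposition}
\begin{proof}
Put $R_{\leq j}=\bigcap_{i>j}\ker\rho_i$ and $\hor=R_{\leq0}$. For $x\in R_{\leq j}$ consider the component of the coassociativity identity in $R\otimes\Omega_H^i\otimes\Omega_H^j$. For $i>0$ it reads $(\rho_i\otimes\id)\rho_j(x)=0$, and for $i=0$ it is the cotensor condition. Hence $\hor$ is an $H$-comodule subalgebra containing $R^0$, and we obtain injections
\begin{equation}\label{eq:gr}
\rho_j\colon R_{\leq j}/R_{\leq j-1}\longrightarrow\hor\,\square_H\,\Omega_H^j.
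\end{equation}
Since $\Omega_H^j\cong H\otimes\Lambda^j$, the target is spanned by elements $\eta_0\otimes\eta_1\vartheta^1\cdots\vartheta^j$ with $\eta\in\hor$ and $\vartheta^i\in\Lambda^1$. Such an element is the image of $\eta\,\omega^1\cdots\omega^j$, with $\omega^i$ as in b.). So \eqref{eq:gr} is bijective.

By \cite{Doi}, condition a.) makes every relative Hopf module over $R^0$ an injective $H$-comodule. This applies to $\hor$, so there is a graded $H$-colinear projection $\mathrm{pr}\colon R\to\hor$. The $\Omega_H$-colinear map $(\mathrm{pr}\otimes\id)\circ\rho\colon R\to\hor\,\square_H\,\Omega_H$ induces \eqref{eq:gr} on the graded pieces and is therefore bijective. As $\hor$ is a summand of the cofree comodule $\hor\otimes H$, it follows that $R$ is a summand of $\hor\otimes\Omega_H$.

For a differential bundle a.) holds because $A$ is a QPB. Given $h\in H$, choose $a^i,b^i\in A$ with $\sum_i a^ib^i_0\otimes b^i_1=1\otimes h$. Applying $a\otimes h'\mapsto a_0\otimes a_1\varpi(h')$ to this equation gives $\rho_1(\sum_ia^i\dd b^i)=1\otimes\varpi(h)$, which is b.). If $H$ is cosemisimple, the Haar functional $H\to\Bbbk1$ gives a.).
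\end{proof}

\section{Characteristic classes}\label{sec:char}

Fix a complete DC $\Omega_H$ on an arbitrary Hopf algebra $H$. We construct characteristic classes in Section \ref{sec:complex}, prove in Section \ref{sec:univ} that there are no others, and express them through connections in Section \ref{sec:weil}.

\subsection{The classifying complex}\label{sec:complex}

For a DG $\Omega_H$-comodule $M$ let $C(M;\Omega_H)$ be the total complex of the first quadrant double complex with columns $M\otimes\Omega_H^{\otimes p}$, $p\geq0$. Its differential is $b+(-1)^p\dd$, where
\begin{equation}
\begin{split}
b(m\otimes\theta^1\otimes\cdots\otimes\theta^p)={}&\rho(m)\otimes\theta^1\otimes\cdots\otimes\theta^p
+\sum_{i=1}^p(-1)^im\otimes\theta^1\otimes\cdots\otimes\Delta(\theta^i)\otimes\cdots\otimes\theta^p\\
&+(-1)^{p+1}m\otimes\theta^1\otimes\cdots\otimes\theta^p\otimes1.
\end{split}
\end{equation}
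If $M$ is a DG comodule algebra, the columns form a cosimplicial DGA, and the Alexander--Whitney product makes $C(M;\Omega_H)$ a DGA containing $M_\bas$. We call $C(\Bbbk;\Omega_H)$ the \textbf{classifying complex} and put
$$
\cR(\Omega_H):=\HH^\bullet(C(\Bbbk;\Omega_H)).
$$

\begin{lemma}\label{lem:cobar}
Let $M$ be a DG $\Omega_H$-comodule.
\begin{enumerate}
\item[i.)] If $M$ is injective, the inclusion $M_\bas\to C(M;\Omega_H)$ is a quasi-isomorphism.
\item[ii.)] There is a natural first quadrant spectral sequence, multiplicative for $M=\Bbbk$, with
\begin{equation}\label{eq:ss}
E_1^{p}=\HH^\bullet(M)\otimes\HH^\bullet(\Omega_H)^{\otimes p},\qquad
E_2=\Cotor_{\HH^\bullet(\Omega_H)}(\HH^\bullet(M),\Bbbk)\ \Longrightarrow\ \HH^\bullet(C(M;\Omega_H)).
\end{equation}
In particular, $C(-;\Omega_H)$ preserves quasi-isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M=V\otimes\Omega_H$ the counit contracts the $b$-complex onto $M_\bas=V\otimes1$. Exactness of the augmented rows passes to direct summands, which proves i.). For ii.) filter by $p$ and use the K\"unneth formula.
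\end{proof}

For an injective DG comodule algebra $R$ the unit $\Bbbk\to R$ therefore induces an algebra map
\begin{equation}
\cw_R\colon\cR(\Omega_H)\longrightarrow\HH^\bullet(C(R;\Omega_H))\cong\HH^\bullet(R_\bas),
\end{equation}
the \textbf{Chern--Weil homomorphism}. By Proposition \ref{prop:inj} it is defined for every differential bundle. It is bijective if $R$ is acyclic, and for a morphism $f\colon R\to R'$ over $\pi$ we have
\begin{equation}\label{eq:nat}
f_*\circ\cw_R=\cw_{R'}\circ\pi_*.
\end{equation}
Its image is graded central. Indeed, every iterated coface sends $\eta\in R_\bas$ to $\eta\otimes1\otimes\cdots\otimes1$, which graded commutes with $1\otimes\Omega_H^{\otimes p}$.

\subsection{Acyclic bundles and the classification}\label{sec:univ}

\begin{definition}
A \textbf{characteristic class} of degree $k$ assigns to every differential bundle $\Omega_A$ over $\Omega_H$ an element $c(\Omega_A)\in\HH^k(\Omega_B)$, such that $f_*c(\Omega_A)=c(\Omega_{A'})$ for every morphism $f\colon\Omega_A\to\Omega_{A'}$. The graded algebra of characteristic classes is denoted by $\Char(\Omega_H)$.
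\end{definition}

We use free products of DGAs. The word length filtration of $R*Q$ has as graded pieces the alternating tensor products of $R/\Bbbk1$ and $Q/\Bbbk1$. Hence $R\to R*Q$ is a quasi-isomorphism whenever $Q$ is acyclic. The free product of two differential bundles is a differential bundle: the coactions extend by the universal property, the result is generated in degree zero, and its degree zero part receives a comodule algebra map from a QPB.

The following lemma ensures that our results do not depend on bundles whose base forms fail to be a calculus.

\begin{lemma}\label{lem:enlarge}
Every differential bundle $\Omega_A$ admits a morphism to a base-generated one which is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For each base form $\eta$ of degree $k\geq1$ adjoin to $\Omega_A$ new letters $y_0,\ldots,y_k$ of degree $0$ and $\dd y_0,\ldots,\dd y_k$ of degree $1$, subject to
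\begin{equation}\label{eq:rel}
y_0\,\dd y_1\cdots\dd y_k=\eta,\qquad\dd y_0\,\dd y_1\cdots\dd y_k=\dd\eta.
\end{equation}
Declare the new letters coinvariant. The relations are compatible with $\dd$ and $\rho$. Their left hand sides have no overlaps or inclusions, because the first letter of each occurs nowhere else among them. Apply the diamond lemma \cite{Ber} to \eqref{eq:rel} and the multiplication table of $\Omega_A$, ordering words by the number of new letters and then by length. It shows that the resulting DGA $\Omega'$, filtered by the number of new letters, has associated graded $\Omega_A*Q$. Here $Q$ is generated by the new letters, with the left hand sides of \eqref{eq:rel} set to zero.

The odd derivation $\iota$ which sends each $\dd y_0$ to $y_0$ and all other letters to zero is well defined on $Q$. The operator $\dd\iota+\iota\dd$ multiplies a word by its number of letters of the form $y_0$ or $\dd y_0$. So $Q$ has the cohomology of the free DGA on the letters $y_i$ with $i\geq1$, which is acyclic. Therefore $\Omega_A\to\Omega'$ is a quasi-isomorphism of differential bundles. Iterate the construction and take the union. Every base form of the union appears at a finite stage, and in positive degree it is expressed by \eqref{eq:rel} at the next one.
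\end{proof}

\begin{theorem}\label{thm:char}
For every complete DC $\Omega_H$ the Chern--Weil homomorphisms define an isomorphism
$$
\cR(\Omega_H)\xrightarrow{\ \cong\ }\Char(\Omega_H).
$$
The same holds if characteristic classes are defined on base-generated bundles only. The ring $\Char(\Omega_H)$ is graded commutative, and characteristic classes take values in the graded centre of $\HH^\bullet(\Omega_B)$.
\end{theorem}
\begin{proof}
The map is well defined by \eqref{eq:nat}. Let $\Omega_u(H)$ be the universal DC on $H$, which is acyclic. By its universal property $\Delta\colon H\to H\otimes H$ extends to a DGA morphism $\Omega_u(H)\to\Omega_u(H)\otimes\Omega_H$, so it is a differential bundle on the QPB $\Bbbk\subseteq H$. Lemma \ref{lem:enlarge} turns it into an acyclic base-generated bundle $\cE$. Since $\cw_\cE$ is bijective, the map of the theorem is injective.

For surjectivity it now suffices to show that a class $c$ with $c(\cE)=0$ vanishes on every bundle $\Omega_A$. Applying Lemma \ref{lem:enlarge} to $\Omega_A*\cE$ gives a base-generated bundle $\Omega'$ and morphisms
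$$
\Omega_A\xrightarrow{\ f\ }\Omega'\longleftarrow\cE,
$$
where $f$ is a quasi-isomorphism. The second morphism shows that $c(\Omega')=0$. By Proposition \ref{prop:inj} and Lemma \ref{lem:cobar}, $f$ is also a quasi-isomorphism on base forms, so $c(\Omega_A)=0$. The auxiliary bundles $\cE$ and $\Omega'$ are base-generated, which gives the second assertion. Centrality was noted above, and for the bundle $\cE$ it says that $\cR(\Omega_H)$ is graded commutative.
\end{proof}

Consider now a family of complete DCi on $H$. Between two of them there is at most one DGA morphism extending $\id_H$. A characteristic class \textbf{for the family} is defined on the bundles over all its members and is natural for morphisms over these maps.

\begin{corollary}\label{cor:family}
The characteristic classes for a family of complete DCi form the graded algebra $\varprojlim\cR(\Omega_H)$, the limit being taken degreewise over the family.
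\end{corollary}
\begin{proof}
A compatible system gives a class by \eqref{eq:nat}. Conversely, by Theorem \ref{thm:char} a class is given by one element $c_\Omega\in\cR(\Omega)$ for each member $\Omega$. Let $\pi\colon\Omega\to\Omega'$ extend $\id_H$. View the bundle $\cE$ over $\Omega$ as a bundle over $\Omega'$ and apply Lemma \ref{lem:enlarge}. This gives a morphism over $\pi$ between acyclic base-generated bundles, and \eqref{eq:nat} yields $\pi_*c_\Omega=c_{\Omega'}$.
\end{proof}

\subsection{Connections and the Weil algebra}\label{sec:weil}

Following \cite{DurCC}, the \textbf{Weil algebra} $\cW$ is the free DGA on a copy $w(\Lambda^1)$ of $\Lambda^1$ in degree one. By \eqref{eq:MC} the formula $\rho(w(\vartheta))=1\otimes\vartheta+w(\vartheta_0)\otimes\vartheta_1$ makes it a DG $\Omega_H$-comodule algebra. A connection $1$-form $s$ determines a morphism of DG comodule algebras $\cW\to\Omega_A$ with $w\mapsto s$. We write it as $P\mapsto P(s,\dd s)$.

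\begin{theorem}\label{thm:weil}
Let $H$ be cosemisimple.
\begin{enumerate}
\item[i.)] Every differential bundle has a connection $1$-form.
\item[ii.)] There is an algebra isomorphism $\HH^\bullet(\cW_\bas)\cong\Char(\Omega_H)$. The class belonging to a cocycle $P\in\cW_\bas$ takes the value $[P(s,\dd s)]\in\HH^\bullet(\Omega_B)$, for every bundle and every connection $1$-form $s$.
\item[iii.)] If $P$ has positive degree, there is a \textbf{Chern--Simons element} $P'\in\cW$ such that $P(s,\dd s)=\dd P'(s,\dd s)$ in $\Omega_A$ for all $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\rho_1\colon\Omega^1_A\to A\otimes\Omega^1_H$ is $H$-colinear for the right coaction on $\Omega_H^1$. Its image contains $1\otimes\Lambda^1$ by Proposition \ref{prop:inj}. By cosemisimplicity it has a colinear section over $1\otimes\Lambda^1$, and this is a connection $1$-form. The algebra $\cW$ is acyclic, which gives iii.), and it is injective by Proposition \ref{prop:inj}. Hence $\cw_\cW$ is bijective, and ii.) follows from \eqref{eq:nat} and Theorem \ref{thm:char}.
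\end{proof}

\section{Drinfel'd--Jimbo structure groups}\label{sec:DJ}

In Section \ref{sec:finite} we introduce calculi of finite type on $\mathcal{O}_q(G)$ and on its Levi subgroups. In Section \ref{sec:torus} we compare their classifying complexes with that of the maximal torus. The main theorem follows in Section \ref{sec:main}.

\subsection{Calculi of finite type}\label{sec:finite}

Let $G$ be a connected complex semisimple group of rank $r$, with maximal torus $T$, Cartan subalgebra $\ft$, Weyl group $W$ and simple roots $\alpha_i$, $i\in I$. Let $\mathsf{X}\subseteq\mathsf{P}\subseteq\ft^*$ be the character lattice of $T$ and the weight lattice. We write $(\cdot,\cdot)$ for the standard invariant form and $\delta$ for the half-sum of the positive roots. Fix $q\in\C^\times$, not a root of unity, together with a logarithm, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The Hopf algebra $U_q(\mathfrak{g})$ has generators $E_i$, $F_i$ and $K_\lambda$, $\lambda\in\mathsf{P}$, with the usual relations. With $K_i=K_{\alpha_i}$, its coproduct is
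$$
\Delta(K_\lambda)=K_\lambda\otimes K_\lambda,\qquad\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.
$$
For $J\subseteq I$ let $U_J$ be generated by all $K_\lambda$ and the $E_j,F_j$ with $j\in J$, and let $W_J$ be the corresponding Weyl group. A \textbf{weight module} is a direct sum of spaces $M_\mu$, $\mu\in\mathsf{X}$, on which $K_\lambda$ acts by $q^{(\lambda,\mu)}$. The matrix coefficients of the finite-dimensional weight modules of $U_J$ form a cosemisimple Hopf algebra $H_J$, which is non-degenerately paired with $U_J$. Thus $H_I=\mathcal{O}_q(G)$, while $H_\emptyset=\mathcal{O}(T)$ has a basis of group-like elements $t^\mu$, $\mu\in\mathsf{X}$. We use three known facts.
\begin{enumerate}
\item[(Q1)] $U_J$ is noetherian and has a triangular decomposition \cite[Chapter 3]{VY}.
\item[(Q2)] The elements of $U_I$ which are locally finite for the adjoint action form the subalgebra $\cF=\bigoplus_\lambda\cF(\lambda)$. Here $\lambda\in\mathsf{P}$ is dominant and $\cF(\lambda)$ is the finite-dimensional adjoint submodule generated by $K_{-2\lambda}$, which is a right coideal. See \cite{JL} and, for all $q$ considered here, \cite[Chapter 3]{VY}.
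\item[(Q3)] The finite-dimensional simple weight module of $U_J$ with highest weight $\lambda$ has a resolution whose $k$-th term is the sum of the Verma modules of highest weights $w\cdot\lambda=w(\lambda+\delta)-\delta$, for $w\in W_J$ of length $\ell(w)=k$ \cite{HK}. (One applies \cite{HK} to the semisimple part of $U_J$. The maps are homogeneous, hence $U_J$-linear.)
\end{enumerate}

\begin{definition}
A complete DC on $\mathcal{O}_q(G)$ is of \textbf{finite type} if $\Lambda^1$ is finite-dimensional and the tangent space lies in $U_q(\mathfrak{g})$. We denote by $\Char_{\mathrm{fin}}(\mathcal{O}_q(G))$ the algebra of characteristic classes for this family.
\end{definition}

Choose finite sets $\mathsf{P}_1\subseteq\mathsf{P}_2\subseteq\cdots$ which contain $0$ and $\delta$ and exhaust the dominant weights. By (Q2),
$$
\cT_J^{(n)}:=\ker\varepsilon\cap U_J\cap\sum\nolimits_{\lambda\in\mathsf{P}_n}\cF(\lambda)
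$$
is the tangent space of a bicovariant FODC on $H_J$. Let $\Omega_J^{(n)}=H_J\otimes\Lambda_J^{(n)}$ be its maximal prolongation. For $n'\geq n$ and $J'\supseteq J$ we have compatible DG Hopf algebra maps $\Omega_{J'}^{(n')}\to\Omega_J^{(n)}$. Put
$$
\cR_J:=\varprojlim\nolimits_n\cR(\Omega_J^{(n)}).
$$
The tangent space of a calculus of finite type lies in $\cF$, so the calculus is a quotient of some $\Omega_I^{(n)}$. By Corollary \ref{cor:family},
\begin{equation}\label{eq:fin}
\Char_{\mathrm{fin}}(\mathcal{O}_q(G))=\cR_I.
\end{equation}

\subsection{Restriction to the maximal torus}\label{sec:torus}

We regard towers $V^{(1)}\leftarrow V^{(2)}\leftarrow\cdots$ as objects of the abelian category of pro-vector spaces. A tower is zero in this category if for each $n$ some transition map into $V^{(n)}$ vanishes. We call a tower \textbf{stable} if it is isomorphic to a constant finite-dimensional space. Stable towers are closed under kernels, cokernels, extensions and tensor products. On them $\varprojlim$ is exact and commutes with tensor products.

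The forms on the quantum flag manifold of $H_J$ are the left coinvariants
$$
M_J^{(n)}:=\C\,\square_{\Omega^{(n)}_\emptyset}\,\Omega_J^{(n)}\subseteq\Omega_J^{(n)}.
$$
They are a DG right $\Omega_J^{(n)}$-comodule.

\begin{proposition}\label{prop:coh}
For every $J$ and $k$ the towers $\HH^k(\Omega_J^{(n)})$ and $\HH^k(M_J^{(n)})$ are stable. Moreover,
\begin{enumerate}
\item[i.)] the algebra $D_J:=\varprojlim\HH^\bullet(\Omega_J^{(n)})$ is finite-dimensional, and restriction of bar cocycles to the spaces \eqref{eq:bar} gives an algebra isomorphism $\Ext^\bullet_{U_J}(\C,\C)\cong D_J$,
\item[ii.)] the space $N_J:=\varprojlim\HH^\bullet(M_J^{(n)})$ has Poincar\'e polynomial $\sum_{w\in W_J}z^{2\ell(w)}$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app}. For generic $q$ the algebra $\Ext^\bullet_{U_q(\mathfrak{g})}(\C,\C)$ was computed by Drupieski \cite{Dru}. We do not need that result.

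We grade $\C[\ft]$ by placing $\ft^*$ in degree $2$. Each $\xi\in\ft^*$ defines an $\varepsilon$-derivation $K_\lambda\mapsto(\xi,\lambda)$ of $U_\emptyset$, and this identifies $\ft^*$ with $\Ext^1_{U_\emptyset}(\C,\C)$. On a complete DC on $\mathcal{O}(T)$ with tangent space in $U_\emptyset$ the derivation restricts to an element $\vartheta_\xi\in\Lambda^1$. It is closed by \eqref{eq:bar} and primitive by \eqref{eq:MC}. Hence it is a cocycle of total degree $2$ in the column $p=1$ of the classifying complex.

\begin{proposition}\label{prop:res}
The assignment $\xi\mapsto-[\vartheta_\xi]$ extends to an isomorphism $\C[\ft]\cong\cR_\emptyset$. For every $J\subseteq I$ the map $\cR_J\to\cR_\emptyset$ is injective, with image $\C[\ft]^{W_J}$.
\end{proposition}
\begin{proof}
We first compute $\cR_J$ up to filtration, then prove injectivity, and finally identify the image.

By Proposition \ref{prop:coh}, for $M=\C$ and $M=M_J^{(n)}$ all $E_1$-terms of \eqref{eq:ss} are stable towers. So are the later terms and the abutments, and we may pass to the limit. In particular, $D_J$ is a finite-dimensional connected graded bialgebra and $N_J$ is a $D_J$-comodule. As the cohomology ring of the Hopf algebra $U_J$, the algebra $D_J$ is graded commutative. By the Hopf--Samelson theorem \cite[Section 7]{MM} it is an exterior algebra on primitive elements $x_1,\ldots,x_m$ of odd degree. Thus
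$$
\Cotor_{D_J}(\C,\C)=\C[y_1,\ldots,y_m],\qquad y_i\text{ of bidegree }(1,|x_i|).
$$
This is concentrated in even total degree, so the spectral sequence for $\cR_J$ collapses. In degree $2$ we obtain a natural isomorphism
\begin{equation}\label{eq:deg2}
\cR_J^2\cong\Ext^1_{U_J}(\C,\C).
\end{equation}
For $J=\emptyset$ the algebra $U_\emptyset$ is a Laurent polynomial ring, and $D_\emptyset$ is the exterior algebra of $\ft^*$. There is only one non-zero bidegree in each even total degree, so $\cR_\emptyset=\C[\ft]$.

The dual algebra $D_J^*$ is generated by odd elements, and $N_J$ is even. Hence $N_J$ is a trivial comodule. The limit spectral sequence for $M_J^{(n)}$ thus has $E_2=N_J\otimes\C[y_1,\ldots,y_m]$ and collapses as well. We claim that its abutment is $\cR_\emptyset$. Write $\pi\colon\Omega\to\overline\Omega$ for $\Omega_J^{(n)}\to\Omega_\emptyset^{(n)}$. It is surjective on $\Lambda^1$, so $\Omega$ is an injective right $\overline\Omega$-comodule by Proposition \ref{prop:inj}. By the antipode it is also injective on the left. The functor $V\mapsto V\square_{\overline\Omega}\Omega$ on graded comodules is therefore exact, and it preserves cofree comodules. The natural map
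$$
\id\otimes\varepsilon\otimes\pi^{\otimes p}\colon(V\square_{\overline\Omega}\Omega)\otimes\Omega^{\otimes p}\longrightarrow V\otimes\overline\Omega^{\otimes p}
$$
is an isomorphism on $b$-cohomology for cofree $V$, hence for all $V$ by a cofree resolution. For $V=\C$ it also commutes with $\dd$, so $C(M_J^{(n)};\Omega)\to C(\C;\overline\Omega)$ is a quasi-isomorphism. This proves the claim.

Under this identification $\cR_J\to\cR_\emptyset$ is induced by the unit $\C\to M_J^{(n)}$. On $E_\infty$ it is the inclusion of $1\otimes\C[y_1,\ldots,y_m]$, so it is injective. Comparing dimensions, the Poincar\'e series of $\cR_J$ is
\begin{equation}\label{eq:series}
(1-z^2)^{-r}\Big(\sum\nolimits_{w\in W_J}z^{2\ell(w)}\Big)^{-1}.
\end{equation}
By the theorems of Chevalley and Solomon this is also the series of $\C[\ft]^{W_J}$. We now view $\cR_J$ as a subalgebra of $\C[\ft]$. It suffices to prove one inclusion between $\cR_J$ and $\C[\ft]^{W_J}$.

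Let $J=\{i\}$. Then $\C[\ft]^{W_J}$ is generated by $\alpha_i^2$ and the $\xi\in\ft^*$ with $(\xi,\alpha_i)=0$. The derivation of such a $\xi$ extends to $U_J$, with value zero on $E_i$ and $F_i$. So $\xi\in\cR_J$ by \eqref{eq:deg2}. To obtain $\alpha_i^2$, consider the group $G'=\mathrm{PGL}_2$ with parameter $q_i$ and simple root $\alpha$, and the surjective Hopf algebra map
$$
\phi\colon U_J\to U_{q_i}(\mathfrak{sl}_2),\qquad E_i\mapsto E,\quad F_i\mapsto F,\quad K_\lambda\mapsto(K_{\alpha/2})^{\langle\lambda,\alpha_i^\vee\rangle}.
$$
It pulls the weight $m\alpha$ back to $m\alpha_i\in\mathsf{X}$, so it is dual to a Hopf algebra map $\mathcal{O}_{q_i}(G')\to H_J$. It preserves adjoint local finiteness, so by (Q2) it maps each $\cT_J^{(n)}$ into one of the tangent spaces for $G'$. We obtain a map $\Char_{\mathrm{fin}}(\mathcal{O}_{q_i}(G'))\to\cR_J$ which is compatible with restriction to the tori. On the tori it sends $\alpha$ to the derivation $K_\lambda\mapsto\langle\lambda,\alpha_i^\vee\rangle$, a non-zero multiple of $\alpha_i$. By \eqref{eq:series} for $G'$, the image of $\Char_{\mathrm{fin}}(\mathcal{O}_{q_i}(G'))$ in $\C[\alpha]$ has series $(1-z^4)^{-1}$ and therefore contains $\alpha^2$. Hence $\alpha_i^2\in\cR_J$, and $\cR_{\{i\}}=\C[\ft]^{W_{\{i\}}}$.

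For general $J$ the map $\cR_J\to\cR_\emptyset$ factors through $\cR_{\{i\}}$ for every $i\in J$. Thus $\cR_J\subseteq\bigcap_{i\in J}\C[\ft]^{W_{\{i\}}}=\C[\ft]^{W_J}$.
\end{proof}

\subsection{The Chern--Weil isomorphism}\label{sec:main}

Let $\Omega_A$ be a differential bundle over a calculus $\Omega_H$ of finite type on $\mathcal{O}_q(G)$. A \textbf{torus reduction} of $\Omega_A$ is a morphism $f\colon\Omega_A\to\Omega_{A'}$ over a map $\Omega_H\to\Omega_T$ extending $\mathcal{O}_q(G)\to\mathcal{O}(T)$, where $\Omega_T$ is a complete DC with tangent space in $U_\emptyset$. As in the classical splitting principle, the base may change. For a connection $1$-form $s'$ on $\Omega_{A'}$, the curvature components $\dd s'(\vartheta_\xi)$ are closed base forms.

\begin{theorem}\label{thm:main}
Let $G$ be a connected complex semisimple group and let $q$ not be a root of unity. There is an isomorphism of graded algebras
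$$
\C[\ft]^W\xrightarrow{\ \cong\ }\Char_{\mathrm{fin}}(\mathcal{O}_q(G)),\qquad p\mapsto c_p,
$$
with the following properties.
\begin{enumerate}
\item[i.)] Let $p$ be homogeneous of polynomial degree $k$ and let $\Omega_H$ be of finite type. There is a cocycle $P\in\cW^{2k}_\bas$ such that
$$
c_p(\Omega_A)=[P(s,\dd s)]\in\HH^{2k}(\Omega_B)
$$
for every differential bundle over $\Omega_H$ and every connection $1$-form $s$. This class is central in $\HH^\bullet(\Omega_B)$.
\item[ii.)] Write $p=p(\xi_1,\ldots,\xi_r)$ in a basis of $\ft^*$. For every torus reduction $f$ and every connection $1$-form $s'$ on its target,
$$
f_*c_p(\Omega_A)=p\big([\dd s'(\vartheta_{\xi_1})],\ldots,[\dd s'(\vartheta_{\xi_r})]\big).
$$
The class $c_p$ is the only element of $\Char_{\mathrm{fin}}(\mathcal{O}_q(G))$ with this property.
\end{enumerate}
\end{theorem}
\begin{proof}
The isomorphism is given by \eqref{eq:fin} and Proposition \ref{prop:res} for $J=I$. Since $\mathcal{O}_q(G)$ is cosemisimple, i.) follows from Theorems \ref{thm:char} and \ref{thm:weil}.

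In $C(\Omega_{A'};\Omega_T)$ the total differential of $s'(\vartheta_\xi)$ is $1\otimes\vartheta_\xi+\dd s'(\vartheta_\xi)$. Hence $\cw(-[\vartheta_\xi])=[\dd s'(\vartheta_\xi)]$, and these classes commute with each other. For large $n$ the map $\Omega_H\to\Omega_T$ is a quotient of $\Omega_I^{(n)}\to\Omega_\emptyset^{(n)}$, so the formula in ii.) follows from \eqref{eq:nat}. For uniqueness apply the formula to the torus reductions $\Omega_u(H_I)\to\Omega_u(H_\emptyset)$ over $\Omega_I^{(n)}\to\Omega_\emptyset^{(n)}$. Their targets are acyclic, so the formula determines the image of the class in $\cR_\emptyset$. By Proposition \ref{prop:res} this determines the class.
\end{proof}

\begin{remark}
Let $Z$ be the centre of $G$, viewed as a group of characters of $H=\mathcal{O}_q(G)$. For generic $q$, the tangent space of every finite-dimensional bicovariant FODC lies in $\C Z\otimes\cF$ \cite{BS}. Admitting all tangent spaces of this kind does not change the ring. Indeed, the proof of Lemma \ref{lem:approx} applies to $\C Z\otimes\cF\subseteq\C Z\otimes U_I$, and $\Ext_{\C Z\otimes\cF}(\C,H)=\Ext_\cF(\C,H^Z)=D_I$ by Lemma \ref{lem:BGG}. So the projections from the larger calculi onto the $\Omega_I^{(n)}$ induce an isomorphism of towers in cohomology, and by \eqref{eq:ss} also on the rings $\cR$.
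\end{remark}

\section{Examples of characteristic rings}\label{sec:ex}

Theorem \ref{thm:main} concerns all calculi of finite type together. We now show that a single small calculus can detect all the classes $c_p$, and that an individual calculus can have fewer or more classes.

\subsection{Tori and the quantum Hopf fibration}\label{ex:torus}

Let $\lambda_1,\ldots,\lambda_r$ be linearly independent weights, and let $\Omega_T$ be the maximal prolongation for the tangent space spanned by the $K_{-2\lambda_j}-1$. These elements commute and are algebraically independent. By \eqref{eq:bar}, $\Lambda$ is an exterior algebra with $\dd=0$, and $\xi\mapsto\vartheta_\xi$ is an isomorphism $\ft^*\cong\Lambda^1$. The coalgebra $\Omega_T$ is the direct sum of the DG subcoalgebras $t^\mu\Lambda$, of which only $\Lambda$ contributes to $\Cotor(\C,\C)$. Therefore
$$
\Char(\Omega_T)=\Cotor_\Lambda(\C,\C)=\C[\ft].
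$$
In rank one this computation covers the structure calculus of the quantum Hopf fibration. In the notation of \cite[Section 6.3]{DLW}, a generator takes the value $[\dd e^0]=q^3[e^+\wedge e^-]$ on the Podle\'s sphere.

\subsection{A single calculus on $\mathcal{O}_q(G)$}

\begin{proposition}
Let $\Omega_H$ be a maximal prolongation of finite type whose tangent space contains $K_{-2\lambda_j}-1$ for $r$ linearly independent dominant weights $\lambda_j$. Then there is a base-generated bundle over $\Omega_H$ on which $c_p\neq0$ for every non-zero $p\in\C[\ft]^W$.
\end{proposition}
\begin{proof}
The calculus maps onto the calculus $\Omega_T$ of Section \ref{ex:torus}. The composite $\C[\ft]^W\to\cR(\Omega_H)\to\cR(\Omega_T)=\C[\ft]$ factors through $\cR_\emptyset$ and is the inclusion. So the first map is injective, and the bundle $\cE$ from the proof of Theorem \ref{thm:char} has the stated property.
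\end{proof}

This applies to the sum of the calculi of the fundamental representations. For $\mathcal{O}_q(\mathrm{SL}_2)$ it is the four-dimensional calculus $4D_+$ of \cite{Wor}. Every differential bundle over it has a second Chern class, and no power of this class vanishes identically.

\subsection{The universal calculus}

Let $\Omega_H=\Omega_u(H)$ for any Hopf algebra $H$. Since it is acyclic, \eqref{eq:ss} gives $\Char(\Omega_H)=\Bbbk$. Hence no class of positive degree is defined for the family of all complete calculi, and a finiteness assumption is necessary in Theorem \ref{thm:main}.

\subsection{The standard calculi in type A}

Let $q$ be transcendental and let $H$ be $\mathcal{O}_q(\mathrm{GL}_N)$ or $\mathcal{O}_q(\mathrm{SL}_N)$. Let $\Omega_H$ be the Woronowicz exterior algebra of one of the standard $N^2$-dimensional bicovariant calculi, with regular parameter in the sense of \cite{HS}.

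\begin{proposition}
One has $\Char(\Omega_H)\cong\C[c_1,\ldots,c_N]$, with $c_k$ of degree $2k$.
\end{proposition}
\begin{proof}
By \cite{HS} the ring $\HH^\bullet(\Omega_H)$ is the algebra of bi-invariant forms. By \cite{Schu} this algebra is graded commutative with Poincar\'e polynomial $\prod_{k=1}^N(1+z^{2k-1})$. It is therefore an exterior algebra on primitive elements of degrees $1,3,\ldots,2N-1$. The spectral sequence \eqref{eq:ss} for $M=\C$ collapses at a polynomial algebra on generators of degrees $2,4,\ldots,2N$. Since $\Char(\Omega_H)$ is commutative by Theorem \ref{thm:char}, lifts of these generators generate it freely.
\end{proof}

For $\mathrm{SL}_N$ the additional dimension of the calculus thus produces an additional class $c_1$. By Theorem \ref{thm:main} it cannot be extended naturally to all calculi of finite type.

\appendix

\section{The cohomology of the group and of the flag manifold}\label{app}

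We prove Proposition \ref{prop:coh}. Fix $J$ and abbreviate $U=U_J$, $U^0=U_\emptyset$, $\cF_J=\cF\cap U$, $\Omega^{(n)}=\Omega_J^{(n)}$ and $\Lambda^{(n)}=\Lambda_J^{(n)}$. A bar denotes the corresponding calculus for $J=\emptyset$, and $\pi\colon\Omega^{(n)}\to\overline\Omega^{(n)}$ is the projection.

For a left $U$-module $M$ define a differential on $M\otimes\Lambda^{(n)}$ by
\begin{equation}\label{eq:CE}
\dd(m\otimes\vartheta)=\sum\nolimits_ax_am\otimes e^a\vartheta+m\otimes\dd\vartheta,
\end{equation}
where $x_a$ and $e^a$ are dual bases of the tangent space and of the invariant $1$-forms. For $M=H_J$, with the action $x\cdot h=h_1x(h_2)$, this is the complex $\Omega^{(n)}$. Each character $\chi$ of $\mathsf{P}/2\mathsf{P}$ defines a one-dimensional $U$-module $\C_\chi$, on which $K_\lambda$ acts by $\chi(\lambda)$ and the $E_j,F_j$ act by zero.

\begin{lemma}\label{lem:approx}
For every $U$-module $M$ and every $k$, restriction of bar cochains gives an isomorphism of towers
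$$
\bigoplus\nolimits_\chi\Ext^k_U(\C_\chi,M)=\Ext^k_{\cF_J}(\C,M)\xrightarrow{\ \cong\ }\big(\HH^k(M\otimes\Lambda^{(n)})\big)_n,
$$
where the left hand side is constant.
\end{lemma}
\begin{proof}
Let $U'_J\subseteq U$ be generated by the $K_{2\lambda}$, $\lambda\in\mathsf{P}$, and the $E_j$ and $K_jF_j$, $j\in J$. The triangular decomposition gives $U=\bigoplus_{\mu\in\mathsf{P}/2\mathsf{P}}K_\mu U'_J$ and $U'_I\cap U=U'_J$. The generators $E_j$ and $F_j$ act in the adjoint representation by
$$
x\mapsto xE_j-E_jK_j^{-1}xK_j\qquad\text{and}\qquad x\mapsto K_jxF_j-K_jF_jx.
$$
Thus $U'_I$ is stable under the adjoint action, and $\cF_J\subseteq U'_J$ by (Q2). The same formulas show that
\begin{equation}\label{eq:gens}
E_jK_{-2\delta},\ K_jF_jK_{-2\delta}\in\cT_J^{(1)}\qquad(j\in J).
\end{equation}
The algebra $\cF_J$ is spanned by weight vectors, with which each $K_\lambda$ commutes up to a scalar. So the $K_{-2\lambda}$ with $\lambda$ dominant form an Ore set in $\cF_J$, and by \eqref{eq:gens} the localization is $U'_J$. It follows that $U$ is flat over $\cF_J$ and that $U\otimes_{\cF_J}\C=U\otimes_{U'_J}\C=\bigoplus_\chi\C_\chi$.

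Inducing the normalized bar resolution of $\cF_J$ therefore gives a free resolution $P$ of $\bigoplus_\chi\C_\chi$, with $P_k=U\otimes(\cF_J\cap\ker\varepsilon)^{\otimes k}$. This proves the stated equality. By \eqref{eq:bar} the modules $P^{(n)}=U\otimes(\Lambda^{(n)})^*$ are subcomplexes of $P$, finitely generated in each degree, and $\Hom_U(P^{(n)},M)$ is the complex \eqref{eq:CE}. Their union is $P$, because $\cF_J$ is an algebra.

By (Q1) there is also a resolution $P'$ by finitely generated free modules. Choose homotopy inverse chain maps $f\colon P'\to P$ and $g\colon P\to P'$, with $fg-\id=\partial h+h\partial$. For large $n$ we have $f(P'_{\leq k+1})\subseteq P^{(n)}$. The isomorphism $f^*$ then factors through $\HH^k(M\otimes\Lambda^{(n)})$, so the map of the lemma is injective at level $n$. Given such an $n$, choose $n'\geq n$ with $h(P^{(n)}_{\leq k})\subseteq P^{(n')}$. If $\varphi$ is a $k$-cocycle on $P^{(n')}$, then $\varphi fg$ is a cocycle on all of $P$, and on $P^{(n)}$ we have $\varphi fg-\varphi=(\varphi h)\partial$. Hence the transition map from level $n'$ to level $n$ vanishes on the cokernels.
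\end{proof}

We write $\Ext_{\mathrm{wt}}$ for extensions in the category of weight modules of $U$. Duals are formed with the anti-automorphism which fixes $U^0$ and exchanges $E_j$ and $F_j$. The full dual of $M$ is $M^*$ and the restricted dual is $M^\vee=\bigoplus_\mu M_\mu^*$.

\begin{lemma}\label{lem:BGG}
Let $V$ be a finite-dimensional simple weight module.
\begin{enumerate}
\item[i.)] $\Ext^\bullet_U(\C_\chi,V)$ is finite-dimensional, and it vanishes unless both $\chi$ and $V$ are trivial.
\item[ii.)] $\Ext^\bullet_{\mathrm{wt}}(\C,\C)$ has Poincar\'e polynomial $\sum_{w\in W_J}z^{2\ell(w)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a character $a$ of $U^0$ let $Y(a)$ be the Verma module. It is induced from the Borel subalgebra $U^{\geq0}$, and the restriction of its dual to $U^{\geq0}$ is coinduced from $U^0$. Two applications of Shapiro's lemma give
$$
\Ext^\bullet_U(Y(a),Y(a')^*)=\Ext^\bullet_{U^0}(\C_a,\C_{a'}),
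$$
which is finite-dimensional, and zero for $a\neq a'$. Resolve $\C_\chi$ by the twist of the resolution (Q3) of $\C$, and $V\cong V^*$ by the dual of its resolution (Q3). If $\lambda$ is the highest weight of $V$, the characters which occur are $a=\chi\,q^{(\cdot,w\cdot0)}$ and $a'=q^{(\cdot,w'\cdot\lambda)}$. Since $q$ is not a root of unity, they agree only if $\chi=1$, $\lambda=0$ and $w=w'$. Both resolutions are finite, so i.) follows.

In the category of weight modules the same argument applies with restricted duals. Weight modules of $U^0$ are semisimple, so $\Ext^\bullet_{\mathrm{wt}}(Y(a),Y(a')^\vee)$ is $\C$ in degree zero for $a=a'$ and vanishes otherwise. Hence $\Ext^\bullet_{\mathrm{wt}}(\C,\C)$ is computed by a double complex with one basis vector in bidegree $(\ell(w),\ell(w))$ for each $w\in W_J$. Its differentials vanish by parity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
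The module $H_J$ is a direct sum of finite-dimensional simple weight modules, and the trivial one occurs once. As $U$ is noetherian, $\Ext_U(\C_\chi,-)$ commutes with direct sums. By Lemmas \ref{lem:approx} and \ref{lem:BGG} both maps
\begin{equation}\label{eq:two}
\Ext^\bullet_U(\C,\C)\longrightarrow\HH^\bullet(\Lambda^{(n)})\longrightarrow\HH^\bullet(\Omega^{(n)})
\end{equation}
are isomorphisms of towers in each degree. They are multiplicative, since the products of bar cochains and of invariant forms are both given by concatenation. This proves the assertions on $\Omega_J^{(n)}$.

In the rest of the proof, base forms refer to right $\overline\Omega^{(n)}$-coactions. The antipode identifies the complex $M_J^{(n)}$ with $\Omega^{(n)}_\bas$. For a weight module $M$ we define a coaction on $M\otimes\Lambda^{(n)}$ by
$$
\rho(m\otimes\vartheta)=m\otimes(1\otimes t^\mu)\,(\id\otimes\pi)\Delta(\vartheta),\qquad m\in M_\mu.
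$$
For $M=H_J$ this is the given coaction on $\Omega^{(n)}$. In general it commutes with the differential \eqref{eq:CE}. By the Leibniz rule it suffices to check this on $m\otimes1$. Choose a basis of weight vectors $x_a$, of weights $\beta_a$, which extends a basis of $\cT_\emptyset^{(n)}$. Then $(\id\otimes\pi)\Delta(e^a)=e^a\otimes t^{-\beta_a}+1\otimes\pi(e^a)$, and $\pi(e^a)=0$ unless $x_a\in\cT_\emptyset^{(n)}$. Hence
$$
\rho(\dd(m\otimes1))=\dd(m\otimes1)\otimes t^\mu+m\otimes1\otimes\dd t^\mu=\dd\rho(m\otimes1).
$$
The comodule $\Lambda^{(n)}$ is injective by Proposition \ref{prop:inj}. So is $M\otimes\Lambda^{(n)}$, which is a direct sum of its twists by group-like elements. By Lemma \ref{lem:cobar} i.) the towers
$$
h^k(M):=\big(\HH^k((M\otimes\Lambda^{(n)})_\bas)\big)_n=\big(\HH^k(C(M\otimes\Lambda^{(n)};\overline\Omega^{(n)}))\big)_n
$$
take short exact sequences of weight modules to long exact sequences. By \eqref{eq:gens}, $h^0(M)$ is the constant tower $\Hom_U(\C,M)$. Moreover, by Lemma \ref{lem:cobar} ii.), a map of towers of injective DG comodules which induces isomorphisms of towers in cohomology also does so on base forms. Applied to \eqref{eq:two}, this gives $h^k(H_J)\cong h^k(\C)$. In view of Lemma \ref{lem:BGG} ii.) it remains to show that $h^k(\C)\cong\Ext^k_{\mathrm{wt}}(\C,\C)$.

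For $\mu\in\mathsf{X}$ the weight module $Q_\mu=U\otimes_{U^0}\C_\mu$ is projective and $Q_\mu^\vee$ is injective. By (Q1) the module $\C$ has a resolution by finite sums of modules $Q_\mu$. Dually, it has an injective resolution by finite sums of modules $Q_\mu^\vee$. It therefore suffices to prove that $h^k(Q_\mu^\vee)=0$ for $k>0$.

The full dual $Q_\mu^*$ is the coinduced module $\Hom_{U^0}(U,\C_\mu)$. Evaluation at $1$, together with $\pi$, gives a chain map
\begin{equation}\label{eq:ev}
Q_\mu^*\otimes\Lambda^{(n)}\longrightarrow\C_\mu\otimes\overline\Lambda^{(n)}.
\end{equation}
Let $\overline P\subseteq P$ be the resolutions in the proof of Lemma \ref{lem:approx} for $\emptyset$ and for $J$. Both are free $U^0$-resolutions of $\bigoplus_\chi\C_\chi$, and the inclusion induces the identity on this module. Hence $\Hom_U(P,Q_\mu^*)=\Hom_{U^0}(P,\C_\mu)\to\Hom_{U^0}(\overline P,\C_\mu)$ is a quasi-isomorphism. By Lemma \ref{lem:approx}, the map \eqref{eq:ev} induces isomorphisms of towers in cohomology.

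Since $\Lambda^{(n)}$ is finite-dimensional in each degree, \eqref{eq:ev} is the direct product of its components of fixed total weight. Its restriction to $Q_\mu^\vee\otimes\Lambda^{(n)}$ is the direct sum of the same components. A transition map which vanishes on a product of kernels or cokernels also vanishes on their sum, so the restriction too induces isomorphisms of towers in cohomology. It is colinear, and therefore
$$
h^k(Q_\mu^\vee)\cong\big(\HH^k((\C_\mu\otimes\overline\Lambda^{(n)})_\bas)\big)_n.
$$
Finally, $\C_\mu\otimes\overline\Lambda^{(n)}$ is the direct summand $t^\mu\overline\Lambda^{(n)}$ of the comodule $\overline\Omega^{(n)}$, whose base forms are the scalars. Thus $h^k(Q_\mu^\vee)=0$ for $k>0$.
\end{proof}

\end{document}
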